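\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\Oo}{\mathtt{O}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfd}{\mathfrak{d}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Res}{\operatorname{Res}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

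\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\sc Hyperbolic Kac--Moody algebras\\[3mm] and causal derivations}\\[9mm]
\begin{minipage}{12.5cm}\small
{\bf Abstract:} We describe the hyperbolic Kac--Moody algebra $E_{10}$ without
generators and relations. It consists of those derivations of the vertex
algebra of its root lattice which annihilate the conformal vector and do not mix
future-directed with past-directed states of conformal weight zero. The
automorphisms with the corresponding properties form the Kac--Moody group. Each
root space is thereby given by an explicit finite system of linear equations,
indexed by the ways of writing the root as a sum of two positive semidefinite
Hermitian matrices over the integral octonions. This determines, at all levels,
which physical string states are missing from $E_{10}$. The realization of the
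Lie algebra extends to every hyperbolic algebra with symmetric Cartan matrix,
and to $E_{11}$.
\end{minipage}
\end{center}

\section{Introduction}

Feingold and Frenkel \cite{FF} began the detailed study of hyperbolic Kac--Moody
algebras with the rank 3 algebra $A_1^{++}$, whose roots they identified with
integral symmetric $(2\times2)$ matrices. Kac, Moody and Wakimoto \cite{KMW}
carried their analysis of low levels over to $E_{10}=E_8^{++}$. Feingold,
Kleinschmidt and Nicolai \cite{FKN} then extended the matrix picture to the other
normed division algebras. In particular, the root lattice $\La$ of $E_{10}$
consists of the Hermitian $(2\times2)$ matrices over the integral octonions
$\Oo$, with norm $-2\det$, and the even Weyl group is an octonionic modular
group. The full Weyl group has a definition which mentions no generators: it is
the group of isometries of $\La$ that preserve the future light-cone.

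No comparable definition of the Lie algebra has been available, a gap which is
stressed in \cite{FKN}. The introduction of Kac's book \cite{Kac} counts the
search for a simple realization of an infinite-dimensional Kac--Moody algebra
beyond the affine ones among the main open problems of the subject. String theory
comes close. By work of Frenkel and Borcherds \cite{Fr,Bo86}, $E_{10}$ lies in the
Lie algebra of physical states of the lattice vertex algebra $V=V_\La$. That
algebra is explicit, but it is too large: at a root of norm $-2$ it has dimension
$45$, whereas $E_{10}$ has dimension $44$. Gebert, Nicolai and their
collaborators therefore posed the problem of characterizing the `missing states'
\cite{GN,BGGN}. They solved it at level one and, by evaluating commutators, for
two roots of level two \cite{GN,BG,BGGN}. The multistring vertices of \cite{GNW}
encode the multiple commutators at any level, and the states of $A_1^{++}$ at low
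levels are analysed in \cite{CKMN}. In all of this work the Kac--Moody algebra is
still reached by commuting its generators.

Here we solve the problem for all roots at once. A state of conformal weight zero
in $V$ cannot have spacelike momentum. The weight zero space therefore splits as
\[
V_0=V_0^+\oplus\cx\vac\oplus V_0^-
\]
into future-directed states, the vacuum, and past-directed states. With $\omega$
the conformal vector, we prove that
\begin{equation}\label{main}
E_{10}\;=\;\bigl\{\,D\in\Der V\;\big|\; D\omega=0,\quad
DV_0^+\subset V_0^+,\quad DV_0^-\subset V_0^-\,\bigr\}.
\end{equation}
We call such derivations \emph{causal}. In physical terms, a string state belongs
to $E_{10}$ exactly when it cannot create or absorb a pair of weight zero states.
Likewise, the minimal Kac--Moody group is
\begin{equation}\label{maingroup}
E_{10}(\cx)\;=\;\bigl\{\,g\in\Aut V\;\big|\; g\omega=\omega,\quad
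gV_0^\pm=V_0^\pm\,\bigr\}.
\end{equation}
Thus the algebra and the group are related to $V$ as the Weyl group is related to
$\La$.

For a positive root $\al$, condition (\ref{main}) is a finite system of linear
equations. There is one block of equations for each decomposition
$\al=\beta+\gamma$ into non-zero positive semidefinite matrices over $\Oo$, and
each block is given by a single residue (Theorem~\ref{equations}). No other root
space of $E_{10}$ enters.

The same description holds for every hyperbolic algebra with symmetric Cartan
matrix, and for $E_{11}$ (Theorem~\ref{realization}). If the root lattice is not
unimodular, causality has to be imposed on all irreducible $V$-modules.
Table~\ref{summary} shows the outcome for the simply laced algebras of \cite{FKN}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Division algebra & $\mfg$ & Irreducible $V$-modules & Conformal weights to be tested\\
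\hline
$\reals$ & $A_1^{++}$ & $2$ & $0,\ -3/4$\\
$\cx$ & $A_2^{++}$ & $3$ & $0,\ -2/3,\ -2/3$\\
$\mathbb H$ & $A_4^{++}$ & $5$ & $0,\ -3/5,\ -2/5,\ -2/5,\ -3/5$\\
$\mathbb H$ & $D_4^{++}$ & $4$ & $0,\ -1/2,\ -1/2,\ -1/2$\\
$\mathbb O$ & $D_8^{++}$ & $4$ & $0,\ -1/2,\ 0,\ 0$\\
$\mathbb O$ & $E_8^{++}$ & $1$ & $0$\\
\hline
\end{tabular}
\caption{\label{summary}\sl A derivation annihilating $\omega$ lies in $\mfg$ if
and only if it preserves future and past in one weight space of each module.}
\end{table}

One inclusion in (\ref{main}) is elementary. It reflects the occurrence of
highest and lowest weight modules in $V$, cf.\ \cite{Bo86,BGGN}. For the other we
place $E_{10}$ inside the fake monster Lie algebra, whose generators were
determined by Borcherds \cite{Bo90}. All the additional generators carry momentum
in the sixteen additional directions. We deduce that the missing states are
accounted for by brackets of just \emph{two} states excited in those directions.
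The ten-dimensional parts of such states have weight at most zero, so a causal
derivation is orthogonal to all these brackets. In particular we do not need the
imaginary simple roots of the algebra of physical states in ten dimensions, which
are complicated \cite{BGN}.

Twenty-six dimensions were used to bound root multiplicities by Frenkel \cite{Fr}
and by Niemann \cite{Ni}, who embedded hyperbolic algebras in twisted fake monster
algebras. Frenkel's conjectured bound for $A_1^{++}$ has recently been given a
computer-assisted proof \cite{Le}. Constructions of a different kind, by quiver
varieties, exist for all symmetric Cartan matrices \cite{Lu,Na}.
Formula (\ref{maingroup}) is a Lorentzian counterpart of the theorem of Dong and
Nagatomo for positive definite lattices \cite{DN}; the indefinite case is raised
as a question in \cite[\S5]{CK}.

Our results have two limits. They express each root multiplicity through the
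rank of an explicit matrix, but give no closed formula for that rank. They also
do not cover non-symmetric Cartan matrices.

Section~\ref{setup} fixes notation. The general theorems are in
Section~\ref{causal}. Their hypothesis is verified for the over-extended algebras
in Section~\ref{over}, where we also write out the equations.
Section~\ref{oct} treats $E_{10}$ and $E_{11}$, and Appendix~\ref{rest} the
remaining hyperbolic algebras.

\section{Root lattices and physical states}\label{setup}

Throughout, $A$ is an indecomposable symmetric generalized Cartan matrix of size
$d\le25$ and signature $(d-1,1)$. Every symmetric hyperbolic matrix is of this
kind. The Kac--Moody algebra $\mfg=\mfg(A)$ is simple, because $\det A\neq0$. We
write $\La=\bigoplus_i\ints\al_i$ for the root lattice, with
$(\al_i,\al_j)=A_{ij}$, and $\La^*$ for its dual, with dual basis $\varpi_i$.
Further, $\mfh=\La\otimes\cx$, and $W$ is the Weyl group, with simple reflections
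$w_i$.

\subsection{The future cone}

Since $A$ is of indefinite type, there is a vector $y=\sum k_i\al_i$ with positive
integers $k_i$ and $(y,\al_i)<0$ for all $i$ \cite[Thm.~4.3]{Kac}. It is timelike,
that is, $y^2<0$. We put $E(\la)=-(y,\la)$, so that $E(\al_i)>0$. A vector $\la$ is
\emph{antidominant} if $(\la,\al_i)\le0$ for all $i$. The \emph{future cone} $C$ is
the set of non-zero $\la\in\La^*$ which are $W$-conjugate to an antidominant
vector.

\begin{lemma}\label{cone} Let $\la\in\La^*$ be non-zero.
\begin{enumerate}
\item[(a)] $\la\in C$ if and only if $E\ge0$ on $W\la$. In that case $E(\la)>0$.
\item[(b)] If $\la^2\le0$, then $\la\in C$ or $\la\in-C$.
\item[(c)] If $A$ is hyperbolic, then $\la\in C$ if and only if $\la^2\le0$ and
$E(\la)>0$.
\end{enumerate}
\end{lemma}

\begin{pf}
(a) If $\mu\neq0$ is antidominant, then $E(\mu)>0$, and every $w\mu-\mu$ is a
non-negative combination of simple roots \cite[Prop.~3.12]{Kac}. Hence $E>0$ on
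$W\mu$. Conversely, if the integer-valued function $E$ is non-negative on $W\la$,
it has a minimum at some $\mu$. From $E(w_i\mu)=E(\mu)-(\mu,\al_i)E(\al_i)$ we see
that $\mu$ is antidominant.

(b) $W$ preserves each half of the solid light-cone, and $E$ has constant sign on
each half.

(c) The hyperplane $\varpi_i^\perp$ is spanned by the $\al_j$ with $j\neq i$, so it
is positive semidefinite. Hence $\varpi_i^2\le0$. Also $E(-\varpi_i)=k_i>0$. Thus
all antidominant vectors lie in the half of the solid light-cone on which
$E\geq0$. The converse follows from (a) and (b).
\end{pf}

By (a), $C$ is closed under addition. It contains neither $\al_i$ nor $-\al_i$,
since these two vectors are conjugate.

\subsection{The vertex algebra and its derivations}

We recall the lattice construction \cite{Bo86,FLM}. For $\la\in\La^*$ let $F_\la$
be the Fock space of momentum $\la$. It is built on a ground state $e^\la$ by the
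oscillators $\xi(-n)$, with $\xi\in\mfh$ and $n>0$. The eigenspace $F_{\la,h}$ of
$L_0$ is non-zero exactly when $h-\frac12\la^2$ is a non-negative integer, the
oscillator level. The vertex algebra is $V=\bigoplus_{\al\in\La}F_\al$, and its
irreducible modules are the spaces $\bigoplus_{\la\in\mu+\La}F_\la$. The vertex
operator $Y(v,z)=\sum v_{(n)}z^{-n-1}$ of
\begin{equation}\label{state}
v=\xi_1(-n_1)\cdots\xi_k(-n_k)\,e^\al
\end{equation}
acts on $F_\la$ as
\begin{equation}\label{vertex}
Y(v,z)=\epsilon(\al,\la)\,e^\al z^{(\al,\la)}
:\exp\Bigl(-\sum_{n\neq0}\frac{\al(n)}{n}z^{-n}\Bigr)
\prod_{j=1}^k\frac{\partial_z^{\,n_j-1}\xi_j(z)}{(n_j-1)!}:\;.
\end{equation}
Here $\xi(z)=(\xi,\la)z^{-1}+\sum_{n\ne0}\xi(n)z^{-n-1}$, and $\epsilon(\al,\la)$ is
a non-zero constant whose value will not matter. The vertex algebra $V$ is
generated by the states $e^{\pm\al_i}$.

Let $P^h\subset V$ be the space of states of weight $h$ annihilated by all $L_n$
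with $n>0$, and put $P^h_\al=P^h\cap F_\al$. The elements of $P^1$ are the
\emph{physical states}; we identify $P^1_0$ with $\mfh$. The invariant bilinear
form of $V$ pairs $F_\al$ non-degenerately with $F_{-\al}$. It makes $L_n$ adjoint
to $L_{-n}$, and $v_{(0)}$ skew-adjoint for $v\in P^1$. We use the no-ghost
theorem below the critical dimension \cite{Br,GT} in the form given in
\cite[\S\S2.1, 2.2]{BGGN}: \emph{the radical of the form on $P^1$ is $L_{-1}P^0$,
and for $\al\ne0$}
\begin{equation}\label{dimd}
\dim P^1_\al/L_{-1}P^0_\al=p_{d-1}(N)-p_{d-1}(N-1),\qquad N=1-\tfrac12\al^2 ,
\end{equation}
where $p_k$ counts partitions in $k$ colours.

A derivation of $V$ is a linear map $D$ with
$D(u_{(n)}u')=(Du)_{(n)}u'+u_{(n)}Du'$ for all $u,u',n$. We put
\[
\mfd=\{D\in\Der V\mid D\omega=0\}.
\]

\begin{lemma}\label{der}
The map $v\mapsto v_{(0)}$ induces an isomorphism $P^1/L_{-1}P^0\cong\mfd$.
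\end{lemma}

\begin{pf}
For $v\in P^1$ the derivation $v_{(0)}$ commutes with all $L_n$, so it lies in
$\mfd$. It vanishes if $v\in L_{-1}P^0$.

As $V$ is finitely generated, every element of $\mfd$ is a finite sum of elements
$D\in\mfd$ which shift momenta by a fixed $\al$. Such a $D$ commutes with all
$L_n$. For $\xi\in\mfh$ we therefore have $D\xi\in P^1_\al$, and
\[
(D\xi)_{(0)}=[D,\xi(0)]=-(\xi,\al)D .
\]
If $\al\neq0$, this exhibits $D$ as the zero mode of a physical state. If $\al=0$,
then $D$ multiplies $e^{\al_i}$ and $e^{-\al_i}$ by scalars. These are opposite,
because $(e^{\al_i})_{(1)}e^{-\al_i}=\pm\vac$. Hence $D=\xi(0)$ for some
$\xi\in\mfh$.

Finally let $v\in P^1_\al$ with $v_{(0)}=0$. If $\al=0$, then $v=0$. Otherwise
skew-symmetry gives $0=v_{(0)}\xi\equiv-(\xi,\al)v$ modulo $L_{-1}V$. So $v$ is
orthogonal to $P^1$, and $v\in L_{-1}P^0$.
\end{pf}

Thus $\mfd=\bigoplus_\al\mfd_\al$ is the Lie algebra of physical states, with
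bracket $[v,v']=v_{(0)}v'$. It has a non-degenerate invariant form, and it acts on
every $V$-module by (\ref{vertex}). Suitable multiples $e_i,f_i$ of the zero modes
of $e^{\pm\al_i}$ generate a copy of $\mfg$ in $\mfd$ \cite{Fr,Bo86}. The form is
non-degenerate on $\mfg$, since $\mfg$ is simple and the form is non-zero on
$\mfh$.

\section{Causal derivations}\label{causal}

\subsection{Polarized sectors}

A \emph{sector} is a weight space of an irreducible $V$-module,
\[
S(\mu,h)=\bigoplus_{\la\in\mu+\La}F_{\la,h}.
\]
Each sector is a $\mfd$-module. We call it \emph{polarized} if all momenta
occurring in it lie in $C\cup\{0\}\cup-C$. It then splits accordingly as
$S^+\oplus S^0\oplus S^-$. By Lemma~\ref{cone}(b), all sectors with $h\le0$ are
polarized. For hyperbolic $A$, a sector is polarized exactly when it contains no
spacelike momentum.

\begin{defn}
An element $D\in\mfd$ is \emph{causal} if $DS^+\subset S^+$ and $DS^-\subset S^-$
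for every polarized sector $S$.
\end{defn}

The causal elements form a Lie subalgebra $\mfc\subset\mfd$. It contains $\mfh$,
so it is graded by $\La$.

\begin{lemma}\label{pairs}
Let $E(\al)>0$. An element $D\in\mfd_\al$ is causal if and only if
$DF_{-\beta,h}=0$ whenever $\al=\beta+\gamma$ with $\beta,\gamma\in C$ and
$S(-\beta,h)$ is polarized. For $D\in\mfd_{-\al}$ the same holds with $F_{\beta,h}$
and $S(\beta,h)$.
\end{lemma}

\begin{pf}
We treat $D\in\mfd_\al$; the other case is symmetric. Since $D$ raises $E$, it
preserves $S^+$. For $\beta\in C$ it maps $F_{-\beta,h}$ to $F_{\al-\beta,h}$. So it
preserves $S^-$ if and only if this map vanishes whenever
$\al-\beta\in C\cup\{0\}$.

The case $\beta=\al$ imposes no condition. Here the sector lies in $V$, so
$h\in\ints$. For $h\ge1$ the sector contains the momenta $\al_i$ and is not
polarized. For $h<0$ we have $F_{0,h}=0$. For $h=0$ we have $F_{0,0}=\cx\vac$ and
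$(Du,\vac)=-(u,D\vac)=0$.
\end{pf}

\begin{prop}\label{easy} $\mfg\subset\mfc$. \end{prop}

\begin{pf}
Since $C$ is closed under addition and $\al_i\notin C$, the root $\al_i$ is not a
sum of two elements of $C$. By Lemma~\ref{pairs}, $e_i$ and $f_i$ are causal.
\end{pf}

\subsection{The fake monster Lie algebra}\label{fake}

Let $\La_{24}$ be the Leech lattice, and let $M=\La_{24}\oplus\ints^2$ with norm
$(x,m,n)^2=x^2-2mn$. Put $\rho=(0,0,1)$ and $r_x=(x,1,\frac12x^2-1)$ for
$x\in\La_{24}$. Then
\begin{equation}\label{leechroots}
(r_x,r_{x'})=2-\tfrac12(x-x')^2,\qquad (r_x,\rho)=-1,\qquad\rho^2=0 .
\end{equation}
The fake monster Lie algebra $\mfm$ is the space of physical states of $V_M$
modulo the radical of its invariant form. The following result, which rests on the
no-ghost theorem \cite{GT} and on Conway's work \cite{Co}, is our main input.

\begin{thm}[Borcherds \cite{Bo90}]\label{borcherds}
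$\mfm$ is a generalized Kac--Moody algebra with Cartan subalgebra $M\otimes\cx$.
Its roots are the non-zero $r\in M$ with $r^2\le2$. Its simple roots are the $r_x$,
and the positive multiples of $\rho$ taken $24$ times each.
\end{thm}

We use the standard properties of such algebras \cite{Bo88}. The positive part
$\mfm_+$ is generated by the simple root vectors. The reflection in $r_x$ permutes
the positive roots other than $r_x$. The contravariant Hermitian form is positive
definite on each root space.

\begin{defn}
The matrix $A$ is \emph{of Leech type} if $\La$ can be embedded isometrically in
$M$ in such a way that each $\al_i$ is one of the $r_x$, and $\La$ contains no other
simple root of $\mfm$.
\end{defn}

The embedding need not be primitive. For hyperbolic matrices the second condition
is automatic.

\begin{lemma}\label{points}
Let $A$ be hyperbolic. If there are points $x_i\in\La_{24}$ with
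$(x_i-x_j)^2=4-2A_{ij}$, then $A$ is of Leech type.
\end{lemma}

\begin{pf}
By (\ref{leechroots}), $\al_i\mapsto r_{x_i}$ is an isometric embedding. Any other
simple root in $\La$ would be antidominant. By Lemma~\ref{cone}(c) it would not be
spacelike, so it would be a multiple of $\rho$. Then $\rho=\sum_i(-\varpi_i)$ would
be a sum of $d\ge2$ linearly independent vectors in one half of the solid
light-cone. Such a sum is timelike, whereas $\rho^2=0$.
\end{pf}

For the rest of Section~\ref{causal} we fix an embedding as in the definition. We
write $r=\bar r+r^\perp$ for the orthogonal decomposition of $r\in M$, with
$\bar r\in\La^*$, and put $E(r)=E(\bar r)$. The inclusion $V\subset V_M$ induces a
homomorphism $\mfd\to\mfm$ preserving the invariant forms. It is injective, because
the form on $\mfd$ is non-degenerate. So we have
\[
\mfg\subset\mfc\subset\mfd\subset\mfm .
\]

\begin{lemma}\label{split}
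There is an $M$-graded orthogonal decomposition $\mfm=\mfm'\oplus\mfm''$ with the
following properties.
\begin{enumerate}
\item[(a)] $\mfd\subset\mfm'$, $[\mfm',\mfm'']\subset\mfm''$, and
$\mfm_r\subset\mfm''$ for $r\notin\La$.
\item[(b)] If $r$ is a positive root and $\mfm''_r\ne0$, then $\bar r\in C\cup\{0\}$.
\item[(c)] If $D\in\mfc_{-\al}$, $\bar r\in C$ and $\bar r-\al\notin C$, then
$[D,\mfm''_r]=0$.
\end{enumerate}
\end{lemma}

\begin{pf}
We begin with two remarks on roots. First, $E\ge0$ on all simple roots of $\mfm$.
This holds for the $\al_i$, and the other simple roots have non-positive inner
product with every $\al_i$. Hence
\begin{equation}\label{Epos}
E(r)\ge0\quad\text{for every positive root $r$ of $\mfm$.}
\end{equation}
Second, each $w_i$ permutes the positive roots outside $\La$. By (\ref{Epos}) and
Lemma~\ref{cone}(a),
\begin{equation}\label{outside}
\bar r\in C\cup\{0\}\quad\text{for every positive root $r\notin\La$.}
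\end{equation}

The Fock space of momentum $r$ in $V_M$ is $F_{\bar r}\otimes F^\perp_{r^\perp}$.
The second factor belongs to the orthogonal complement of $\La$, which is positive
definite. Let $U\subset F^\perp_0$ be the vertex subalgebra generated by the
conformal vector of $F^\perp_0$. By positivity $F^\perp_0=U\oplus U^\perp$, and
$U^\perp$ is stable under the Virasoro algebra of $F_0^\perp$. Put
\[
V'=V\otimes U,\qquad
V''=(V\otimes U^\perp)\;\oplus\bigoplus_{r\in M\setminus\La}
F_{\bar r}\otimes F^\perp_{r^\perp}.
\]
Then $V'$ is a vertex subalgebra containing the conformal vector of $V_M$, and its
orthogonal complement $V''$ is a $V'$-module. The physical states and their radical
split accordingly. This defines $\mfm'$ and $\mfm''$ and proves (a).

A state of weight one and momentum $r$ in $V''$ is a sum of tensors
$u\otimes u'\in V''$ with $u\in F_{\bar r,h}$ and $u'$ of weight $1-h\geq0$. We
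claim that \emph{every sector $S(\bar r,h)$ arising in this way is polarized.}

This is clear for $h\le0$, so let $0<h\le1$. Then $u'$ has weight less than one.
It is therefore a multiple of the ground state, and $(r^\perp)^2=2-2h$. Moreover
$r\notin\La$, because $U^\perp$ does not contain the vacuum. Let $\la$ be a momentum
occurring in $S(\bar r,h)$. By Lemma~\ref{cone}(b) we may assume $\la^2>0$. The
oscillator level $h-\frac12\la^2$ is then less than one, so $\la^2=2h$. Hence
$\la+r^\perp$ is a vector of norm $2$ in $r+\La$. It is a root of $\mfm$ outside
$\La$. Applying (\ref{outside}) to this root or its negative gives $\la\in\pm C$,
which proves the claim.

In particular $\bar r\in C\cup\{0\}\cup-C$ whenever $\mfm''_r\neq0$, and
(\ref{Epos}) gives (b). For (c), formula (\ref{vertex}) shows that $D$ sends
$u\otimes u'$ to a multiple of $Du\otimes u'$. Here $u$ lies in the future part of a
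polarized sector, while the momentum $\bar r-\al$ of $Du$ is not in $C$. Since $D$
is causal, $Du=0$.
\end{pf}

\subsection{The realization theorem}

Our central result is the converse of Proposition~\ref{easy}.

\begin{thm}\label{realization}
If $A$ is of Leech type, then $\mfg(A)$ is the Lie algebra of causal derivations
of $V_\La$. This holds for every symmetric hyperbolic matrix $A$, and for $E_{11}$.
\end{thm}

\begin{pf}
The matrices in the second sentence are shown to be of Leech type in
Propositions~\ref{overleech}, \ref{e11} and \ref{restleech}. We prove the first
sentence.

Put $\mfa=\mfm''\cap\mfm_+$ and $\mfm'_+=\mfm'\cap\mfm_+$, so that
$\mfm_+=\mfm'_+\oplus\mfa$. The space $\mathfrak i=\mfa+[\mfa,\mfa]$ is an ideal of
$\mfm_+$. Indeed, $[\mfm'_+,\mfa]\subset\mfa$ by Lemma~\ref{split}(a). This gives
$[\mfm'_+,\mathfrak i]\subset\mathfrak i$ by the Jacobi identity, and also
$[\mfa,\mathfrak i]\subset[\mfa,\mfm_+]\subset\mathfrak i$. All simple roots of $\mfm$
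other than the $\al_i$ lie outside $\La$, so their root spaces lie in $\mfa$. Hence
$\mfm_+/\mathfrak i$ is generated by the $e_i$, and
\begin{equation}\label{twobody}
\mfm_+=\mathfrak n_++\mfa+[\mfa,\mfa],
\end{equation}
where $\mathfrak n_+$ is the positive part of $\mfg$.

We have $\mfc_0=\mfh$, and every non-zero degree occurring in $\mfc$ is a root of
$\mfm$. Let $D\in\mfc_{-\al}$, where $\al\in\La$ is a positive root of $\mfm$. The
form pairs $\mfg_{-\al}$ non-degenerately with $\mfg_\al$, and $\mfg\subset\mfc$.
After subtracting an element of $\mfg_{-\al}$ we may therefore assume that $D$ is
orthogonal to $\mathfrak n_+$. It is orthogonal to $\mfa$ as well, since $D\in\mfm'$.

Now take non-zero $a\in\mfa_r$ and $b\in\mfa_s$ with $r+s=\al$. By
Lemma~\ref{split}(b), $\bar r$ and $\bar s$ lie in $C\cup\{0\}$. Their sum is
$\al\neq0$, so we may assume $\bar r\in C$. Then $\bar r-\al=-\bar s\notin C$, and
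Lemma~\ref{split}(c) gives
\[
(D,[a,b])=([D,a],b)=0 .
\]
By (\ref{twobody}), $D$ is orthogonal to all of $\mfm_\al$, and so $D=0$. This
proves $\mfc_{-\al}=\mfg_{-\al}$. The same argument, with positive and negative roots
interchanged and $C$ replaced by $-C$, gives $\mfc_\al=\mfg_\al$.
\end{pf}

The proof uses causality only on polarized sectors with $h\le1$, so it is enough
to test these.

\subsection{Automorphism groups}

The algebra $\mfd$ is much larger than $\mfg$. The next result shows that the
additional derivations contribute nothing to the automorphism group.

\begin{thm}\label{group}
Let $A$ be symmetric and hyperbolic, and let $G$ be the group of automorphisms of
$V$ fixing $\omega$. Then $G$ normalizes $\mfg$, and conjugation is an isomorphism
$G\cong\Aut\mfg$.
\end{thm}

\begin{pf}
We first show that
\begin{equation}\label{squarezero}
v\in P^1,\quad v_{(n)}v=0\ \text{ for all }n\ge-1
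\qquad\Longrightarrow\qquad v_{(0)}\in\mfg .
\end{equation}
For such $v$ the modes $v_{(n)}$ commute on $V_M$, and
$Y(v,z)^2=Y(v_{(-1)}v,z)=0$. Fix $u\in V_M$. Let $B$ be the commutative algebra
generated by the modes, modulo the annihilator of $u$. Then $Y(v,z)$ is a Laurent
series over $B$ whose square is zero. Its coefficients lie in every prime ideal of
$B$, so they are nilpotent. Hence the element $x\in\mfm$ defined by $v$ is locally
$\ad$-nilpotent.

Give degree $0$ to $M\otimes\cx$ and to the $e_i,f_i$. Give degree $+1$ to the
other positive generators of $\mfm$, and $-1$ to the other negative ones. The
defining relations are homogeneous, so this is a $\ints$-grading. Its degree zero
part is $\mfg+M\otimes\cx$, and this meets $\mfd$ in $\mfg$.

Suppose that $x$ has a component of non-zero degree, say positive. Choose a total
order on the group $M$, order $\ints\times M$ lexicographically, and let $x'$ be
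the highest component of $x$. Taking highest components in $(\ad x)^ku=0$, for
homogeneous $u$, shows that $x'$ is locally $\ad$-nilpotent. Its momentum $\beta$ is
a root of $\mfm$ lying in $\La$. Every vector of norm $2$ in $\La$ is a root of
$\mfg$ \cite[Prop.~5.10]{Kac}, and its one-dimensional root space in $\mfm$ has
degree zero. Therefore $\beta^2\le0$.

Let $x'^*\in\mfm_{-\beta}$ be the Hermitian adjoint of $x'$, so that
$[x',x'^*]=\|x'\|^2\beta$. Let $\gamma\in M\setminus\ints\beta$ be timelike and in
the same half of the light-cone as $\beta$. For $0\ne u\in\mfm_\gamma$ we find
\[
\|[x',u]\|^2=\|[x'^*,u]\|^2-(\beta,\gamma)\,\|x'\|^2\|u\|^2>0 .
\]
The vector $\gamma+\beta$ satisfies the same conditions as $\gamma$. So no power of
$\ad x'$ annihilates $u$. This contradiction proves (\ref{squarezero}).

The states $e^{\pm\al_i}$ satisfy the hypothesis of (\ref{squarezero}), and hence so
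do their images under any $g\in G$. Since $gv_{(0)}g^{-1}=(gv)_{(0)}$, the group $G$
normalizes $\mfg$. If $g$ commutes with $\mfg$, it preserves every $F_{\al,h}$ and so
multiplies the $e^{\pm\al_i}$ by scalars. These scalars equal $1$, because $g$
commutes with $e_i$ and $f_i$. Thus $g=1$.

By Peterson and Kac \cite{PK}, $\Aut\mfg$ is generated by the maps
$\exp(t\ad e_i)$ and $\exp(t\ad f_i)$, the torus
$\operatorname{Hom}(\La,\cx^\times)$, the diagram automorphisms and the Chevalley
involution. The derivations $e_i,f_i$ are locally nilpotent on $V$, so they
exponentiate to elements of $G$. The torus acts on $V$ through the grading. Every
isometry $\sigma$ of $\La$ lifts to an element of $G$ with
$e^\al\mapsto\pm e^{\sigma\al}$ \cite{FLM}, and this yields the remaining generators
up to elements of the torus. So $G\to\Aut\mfg$ is surjective.
\end{pf}

\section{Over-extended algebras}\label{over}

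In this section $\mfg=\mfs^{++}$, where $\mfs$ is one of
$A_1,\dots,A_7$, $D_4,\dots,D_8$, $E_6,E_7,E_8$. These are the fifteen hyperbolic
over-extensions with symmetric Cartan matrix. The root lattice is
$\La=I\!I_{1,1}\oplus Q$, with $Q$ the root lattice of $\mfs$.

\subsection{Embedding in the Leech lattice}\label{holy}

Let $R$ be the root system of a Niemeier lattice with roots. Let $h_R$ be its
Coxeter number and $\rho_R$ its Weyl vector, so that $\rho_R^2=2h_R(h_R+1)$. We use
the construction of Conway and Sloane \cite[Ch.~24]{CS}, see also \cite{Bo85}:
\emph{the simple roots of $R$, the lowest roots of its components, and the vector
$\rho_R/h_R$ all lie in one translate of a copy of $\La_{24}$.}

\begin{prop}\label{overleech}
The Cartan matrix of $\mfs^{++}$ is of Leech type.
\end{prop}

\begin{pf}
Each $\mfs$ is a component of one of the Niemeier root systems
\[
A_1^{24},\ A_2^{12},\ A_3^8,\ A_4^6,\ A_5^4D_4,\ A_6^4,\ A_7^2D_5^2,\ D_6^4,\
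A_{11}D_7E_6,\ D_8^3,\ A_{17}E_7,\ E_8^3 .
\]
Two roots $a,b$ have squared distance $4-2(a,b)$. So the simple roots and the
lowest root of $\mfs$ give the affine diagram $\mfs^+$. The squared distance from
$\rho_R/h_R$ to a root $a$ is $4+2(1-(\rho_R,a))/h_R$. This equals $4$ for a simple
root and $6$ for a lowest root. Thus $\rho_R/h_R$ is the over-extending node, and
Lemma~\ref{points} applies.
\end{pf}

\subsection{Equations for the root spaces}

\begin{lemma}\label{onesector}
For $\mfs^{++}$, a non-zero sector $S(\mu,h)$ is polarized if and only if $h\le0$.
An element of $\mfd$ is causal as soon as it preserves $S^\pm$ in the sectors with
$-1<h\le0$.
\end{lemma}

\begin{pf}
The lattice $I\!I_{1,1}$ has vectors of every even norm. So a non-zero sector
contains a momentum of norm $2h$, and the first statement follows from
Lemma~\ref{cone}. For the second, $L_{-1}$ commutes with $\mfd$ and preserves
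momenta. It is injective on $F_\la$ for $\la\neq0$, since it is multiplication by
$\la(-1)$ plus an operator preserving the number of oscillators. Hence causality on
$S(\mu,h)$ with $h\le0$ implies causality on $S(\mu,h-1)$.
\end{pf}

This gives Table~\ref{summary}. To write out the equations, introduce commuting
$\mfh$-valued variables $x_n$ for $n\neq0$. For $\beta\in\La^*$ put
$J_\beta(z)=-\beta z^{-1}+\sum_{n\neq0}x_nz^{-n-1}$. For $v$ as in (\ref{state})
define
\begin{equation}\label{residue}
R_\beta(v)=\Res_z\;z^{-(\al,\beta)}
\exp\Bigl(-\sum_{n\neq0}\frac{(\al,x_n)}{n}z^{-n}\Bigr)
\prod_{j=1}^k\frac{\bigl(\xi_j,\partial_z^{\,n_j-1}J_\beta(z)\bigr)}{(n_j-1)!},
\end{equation}
and extend linearly. This is a formal series in the coordinates of the $x_n$. The
\emph{depth} of a monomial is the sum of the positive indices $n$ among its factors.
For $v$ of fixed weight the residue fixes the sum of all indices, so only finitely
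many monomials of each depth occur.

\begin{thm}\label{equations}
Let $\al$ be a positive root of $\mfg=\mfs^{++}$. Then $\mfg_\al$ is the quotient by
$L_{-1}P^0_\al$ of the space of all $v\in P^1_\al$ such that
\begin{equation}\label{system}
R_\beta(v)\ \text{has no term of depth}\ \le-\tfrac12\beta^2
\qquad\text{whenever }\beta\in C\text{ and }\al-\beta\in C .
\end{equation}
This is a finite system of linear equations. The multiplicity of $\al$ is the
number (\ref{dimd}) minus the rank of the system on $P^1_\al$.
\end{thm}

\begin{pf}
By Theorem~\ref{realization} and Lemmas~\ref{pairs} and \ref{onesector}, $v_{(0)}$
lies in $\mfg$ if and only if, for each $\beta$ in (\ref{system}), it annihilates all
states in $F_{-\beta}$ of oscillator level at most $-\frac12\beta^2$. By
(\ref{vertex}), $v_{(0)}$ acts on $F_{-\beta}$ as a non-zero multiple of the normally
ordered operator with symbol $R_\beta(v)$. The variables $x_n$ with $n>0$ stand for
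the annihilators.

A monomial of depth $k$ annihilates all states of level less than $k$. If $k$ is the
least depth occurring in $R_\beta(v)$, then only the monomials of depth $k$ act on
level $k$. The monomials of depth $k$ in the annihilators form a basis of the dual
of that level, so $v_{(0)}$ is non-zero there. This gives (\ref{system}). Only
finitely many $\beta$ occur, because they lie in the compact intersection of the
future cone at $0$ with the past cone at $\al$.
\end{pf}

The space $P^1_\al$ depends, up to Lorentz transformations, only on $\al^2$. All
further dependence of $\mfg_\al$ on $\al$ enters through the points of $\La^*$ in
that compact double cone.

\section{Octonions and $E_{10}$}\label{oct}

Following \cite{FKN}, we write the root lattice of $E_{10}$ as
\[
\La=\La^*=\left\{\,\mathtt X=\begin{bmatrix}x^+&z\\ \bar z&x^-\end{bmatrix}
\;\middle|\; x^\pm\in\ints,\ z\in\Oo\right\},\qquad
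\mathtt X^2=-2\det\mathtt X .
\]
We take as simple roots the negatives of those in \cite{FKN}. Then $C$ is the set of
non-zero positive semidefinite matrices, that is, those with $x^\pm\ge0$ and
$\det\mathtt X\ge0$. The bound on the depth in (\ref{system}) becomes $\det\beta$.

\subsection{The algebra, the missing states and the group}

For $u,u'\in V_0$ let $u\wedge u'\in\mfd$ be the element defined by
\[
(u\wedge u',D)=(Du,u')\qquad\text{for all }D\in\mfd .
\]
It is the physical state obtained by fusing $u$ and $u'$. As in \cite{BGGN}, the
missing states are the elements of the orthogonal complement of $E_{10}$ in $\mfd$.
By $E_{10}(\cx)$ we mean the group generated by the operators $\exp(te_i)$ and
$\exp(tf_i)$, for $t\in\cx$.

\begin{thm}\label{e10}
Formulas (\ref{main}) and (\ref{maingroup}) hold. The space of missing states is
spanned by $V_0^+\wedge V_0^+$ and $V_0^-\wedge V_0^-$.
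\end{thm}

\begin{pf}
Since $\La$ is unimodular, the only sector with $-1<h\le0$ is $V_0$. So (\ref{main})
follows from Theorem~\ref{realization} and Lemma~\ref{onesector}.

The form pairs $V_0^+$ with $V_0^-$, and $(Du,\vac)=0$ for all $D\in\mfd$. Hence $D$
preserves $V_0^\pm$ if and only if it is orthogonal to $V_0^\pm\wedge V_0^\pm$. Taking
orthogonal complements in the finite-dimensional spaces $\mfd_\al$ gives the
statement on missing states.

The $E_{10}$ diagram has no symmetries. Since $\La=\La^*$, the torus is generated by
the coroots and so lies in $E_{10}(\cx)$. By the proof of Theorem~\ref{group}, $G$ is
therefore the union of $E_{10}(\cx)$ and one further coset, represented by a lift of
$-1$. The group $E_{10}(\cx)$ preserves $V_0^\pm$ by Proposition~\ref{easy}, whereas
the other coset exchanges $V_0^+$ and $V_0^-$. This proves (\ref{maingroup}).
\end{pf}

\subsection{Examples}

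Let $\al=\diag(1,1)$, of norm $-2$. Its only decomposition in $C$, up to order, is
into $\beta=\diag(1,0)$ and $\gamma=\diag(0,1)$. A state of weight one has the form
\[
v=\Bigl(\sum_j\xi_j(-1)\eta_j(-1)+\zeta(-2)\Bigr)e^\al .
\]
Let $T$ be the symmetric bilinear form with
$T(\la,\la)=\sum_j(\xi_j,\la)(\eta_j,\la)$. The state is physical when
$(\zeta,\cdot)=-T(\al,\cdot)$ and $\operatorname{tr}T=2T(\al,\al)$. The depth zero
part of $R_\beta(v)$ is $T(\beta,\beta)+(\zeta,\beta)=-T(\beta,\gamma)$. So
(\ref{system}) is the single equation
\[
T(\beta,\gamma)=0 .
\]
As $\dim L_{-1}P^0_\al=9$, the multiplicity is $55-2-9=44$, in agreement with
\cite{KMW}.

The roots of norm $-6$ show why the multiplicity is not a function of the norm. Here
$\dim\mfd_\al=780$. The root $\diag(3,1)$ has three unordered decompositions, with
$\beta=\diag(k,0)$ for $k=1,2,3$. The root
$\left[\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right]$ has three decompositions
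into matrices of determinants $0$ and $1$, and $28$ more of the form
\[
\begin{bmatrix}2&1\\1&2\end{bmatrix}
=\begin{bmatrix}1&z\\ \bar z&1\end{bmatrix}
+\begin{bmatrix}1&\bar z\\ z&1\end{bmatrix},
\]
where $z$ is one of the $56$ units of $\Oo$ with real part $\frac12$. The two roots
thus lead to different linear systems. By \cite{KMW} their multiplicities are $726$
and $727$, so the ranks of the systems are $54$ and $53$.

\subsection{The algebra $E_{11}$}

The algebra $E_{11}$ is not hyperbolic, and its cone $C$ contains spacelike vectors.
Theorem~\ref{realization} applies to it nevertheless.

\begin{prop}\label{e11}
The Cartan matrix of $E_{11}$ is of Leech type.
\end{prop}

\begin{pf}
Take $R=E_8^3$ in Section~\ref{holy}. The first component and $\rho_R/h_R$ give the
$E_{10}$ diagram. The lowest root of the second component is joined only to the
over-extending node, which gives the $E_{11}$ diagram. Number its long chain
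$-2,-1,0,\dots,7$, with node $8$ attached to node $5$. The equations
$(\bar\rho,\al_i)=-1$ are solved by $\bar\rho=\sum c_i\al_i$ with
\[
(c_{-2},\dots,c_8)=\tfrac12\,(29,\,60,\,93,\,128,\,165,\,204,\,245,\,288,\,190,\,94,\,143).
\]
A further simple root $r\in\La$ of $\mfm$ would be non-zero and antidominant. Then
$(r,\rho)=\sum c_i(r,\al_i)\le-\frac{29}2$, which contradicts (\ref{leechroots}).
\end{pf}

\appendix
\section{The remaining hyperbolic algebras}\label{rest}

By the classification of hyperbolic diagrams (see \cite{Ca,Vi}), the symmetric ones
not treated in Section~\ref{over} are those of rank $2$ and eight others. Four of
the eight have rank $3$; we denote them by the numbers $|A_{ij}|$ of bonds between
their three pairs of nodes. The other four are the complete graph $K_4$, the graph
$K_4$ with one edge removed, and the complete bipartite graphs $K_{2,3}$ and
$K_{1,5}$.

\begin{prop}\label{restleech}
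All these Cartan matrices are of Leech type.
\end{prop}

\begin{pf}
We apply Lemma~\ref{points}, in which $b$ bonds correspond to squared distance
$4+2b$. The Leech lattice has vectors of every even norm $\ge4$ \cite[Ch.~4]{CS}. This
settles rank $2$.

For the other diagrams we use the standard coordinates of $\La_{24}$, with norm
$\frac18\sum x_k^2$ \cite[Ch.~4]{CS}. For a word $c$ of the Golay code let $g_c$ have
entries $-1$ on $c$ and $+1$ elsewhere. Let $a_i$ have the single non-zero entry
$-4$ in position $i$. The differences $g_\emptyset-g_c$ and $g_\emptyset-a_i$ lie in
$\La_{24}$, so all these points lie in one translate of $\La_{24}$. Their distances
give the following bonds:
\begin{itemize}
\item $a_i$ and $a_j$ are not joined;
\item $a_i$ and $g_c$ are joined by one bond if $i\notin c$, and are not joined if
$i\in c$;
\item $g_c$ and $g_{c'}$ are joined by $\frac14|c+c'|-2$ bonds.
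\end{itemize}
Let $O,O'$ denote octads, with complements $\bar O,\bar O'$, and let $B,B'$ denote
dodecads. The following points give the eight diagrams.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
Diagram & Points & Conditions\\
\hline
$(2,1,1)$ & $g_\emptyset,\ g_{\bar O},\ a_i$ & $i\in O$\\
$(2,2,b)$, $b=0,1,2$ & $g_\emptyset,\ g_{\bar O},\ g_{\bar O'}$ & $|O\cap O'|=4-2b$\\
$K_4$ & $g_\emptyset,\ g_B,\ g_{B'},\ a_i$ & $|B\cap B'|=6$, $i\notin B\cup B'$\\
$K_4$ minus an edge & $g_\emptyset,\ g_B,\ a_i,\ a_j$ & $i,j\notin B$\\
$K_{2,3}$ & $g_\emptyset,\ g_O,\ a_i,\ a_j,\ a_k$ & $i,j,k\notin O$\\
$K_{1,5}$ & $g_\emptyset,\ a_1,\dots,a_5$ & \\
\hline
\end{tabular}
\end{center}
All the intersection numbers used here occur in the Golay code
\cite[Ch.~10]{CS}.
\end{pf}

\end{document}
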